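\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Sign{\operatorname{Sign}}
\def\rank{\operatorname{rank}}
\def\vol{\operatorname{vol}}
\begin{document}
\title{The Meyer cocycle of a hyperbolic surface bundle\\ and maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the intersection form with spinor coefficients is definite on every convex cocompact hyperbolic manifold of even dimension. Suppose that such a manifold fibers over a surface of negative Euler characteristic. We deduce that the monodromy on the spinor cohomology of the fiber is a maximal representation into $U(p,p)$. Its Meyer cocycle equals, up to sign, $p$ times the Meyer cocycle of a Fuchsian group.

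This is a necessary condition for a surface bundle over a surface to be real hyperbolic. We do not decide whether such a bundle exists.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, and $E$ an oriented $\Sigma_g$ bundle over a closed oriented surface $B$. Meyer \cite{Me1,Me2} computed the signature of $E$ from the action of $\pi_1(B)$ on $H^1(\Sigma_g)$. His cocycle makes sense for any nondegenerate Hermitian space $H$. For a local system with fiber $H$ on a compact oriented surface $\Sigma$, let $\Sign(\Sigma;H)$ be the signature of the Hermitian form
\[
(x,y)\mapsto \sqrt{-1}\int_\Sigma\langle x\wedge y\rangle
\quad\text{on } H^1(\Sigma,\partial\Sigma;H).
\]
The Meyer cocycle on $U(H)$ is $\tau(a,b):=\Sign(P;H)$, where $P$ is a pair of pants with boundary monodromies $a$, $b$, $(ba)^{-1}$. We write $\tau_1$ for its restriction to $SL(2,\mathbf R)\cong SU(1,1)$. Up to a sign convention, $\tau_1$ is the cocycle which computes signatures of torus bundles.

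A central open problem about these $4$-manifolds is whether $E$ can carry a real hyperbolic metric; see Reid \cite{Re}. Two necessary conditions are that $\pi_1(E)$ contain no $\mathbf Z^2$ and that $\Sign E=0$. Kent and Leininger \cite{KL} constructed bundles satisfying the first, and Lafont, Miller and Ruffoni \cite{LMR} showed that these satisfy the second. So the ordinary Meyer cocycle does not decide the problem. A negative answer would follow from LeBrun's conjecture \cite{Le} that hyperbolic $4$-manifolds have vanishing Seiberg--Witten invariants. On the other hand, Lin and Martelli \cite{LM} have recently found symplectic $4$-manifolds which are hyperbolic orbifolds. The question can also be asked for a base with boundary, where it concerns convex cocompact groups with a normal surface subgroup.

In this paper we determine the Meyer cocycle of a hyperbolic bundle with coefficients in its flat spinor bundle $V$. Suppose for simplicity that $E$ is closed, hyperbolic and spin, so that $V$ has rank $4$. We prove that the monodromy on $H^1(\Sigma_g;V)$,
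\[
\mu:\pi_1(B)\to U(4g-4,4g-4),
\]
has maximal Toledo invariant. We also prove the identity of cocycles
\[
\mu^*\tau=\pm(4g-4)\,j^*\tau_1 ,
\]
where $j:\pi_1(B)\to SL(2,\mathbf R)$ is Fuchsian. Thus a hyperbolic metric on $E$ determines a point in a higher Teichm\"uller space of $B$, and no nontrivial monodromy has an eigenvalue of modulus one on $H^1(\Sigma_g;V)$. The theorem holds in every even dimension and for bases with boundary. It falls short of solving the existence problem, since we derive no contradiction from maximality.

The proof rests on a theorem which assumes no fibration: the intersection form of $V$ is definite on every convex cocompact hyperbolic manifold of even dimension. It also gives a Lefschetz theorem for the conformal boundary, and it shows that quasi-Fuchsian hypersurfaces have no spinor cohomology.

Our starting point was the paper of Sato \cite{Sa}, where the difference of two Meyer cocycles is read off from the homology of mapping tori. In our situation that homology vanishes and the two cocycles coincide. The Weitzenb\"ock formula we use is due to Matsushima and Murakami \cite{MM}. Signatures of flat indefinite bundles over locally symmetric spaces were studied by Lusztig \cite{Lu} and Gromov \cite{Gr}. For \emph{closed} manifolds, definiteness can be deduced from the twisted signature theorem and the vanishing theorems in \cite{BW}, and we claim no novelty for that case. Our treatment of the ends follows the idea of Mazzeo and Phillips \cite{MP}. Toledo invariants of monodromies of surface bundles were computed by Tshishiku \cite{Ts}, who noted that those of Atiyah--Kodaira bundles are not maximal. As far as we know, definiteness in infinite volume and the relation between hyperbolic bundles and maximal representations are new.

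In Section 2, we construct the spinor systems and prove definiteness. In Section 3, we prove the main theorem and apply it to the mapping tori of the monodromies.

\section{The intersection form of a spinor system}

In this section $n\ge2$, and $X=\Gamma\backslash\mathbf H^{2n}$ is an oriented convex cocompact hyperbolic manifold, possibly closed. It is the interior of a compact manifold with boundary $N$. We use the standard normal form of a conformally compact metric \cite{GL}. Outside a compact set,
\begin{equation}\label{end}
X=N\times[0,\infty),\qquad \text{with metric } dr^2+g_r,\qquad
C^{-1}g_0\le e^{-2r}g_r\le Cg_0 .
\end{equation}

\subsection{Construction of the spinor systems}

Let $S=\mathbf C^{2^n}$, with its positive Hermitian product $(\ ,\ )$. Choose Hermitian matrices $c_1,\dots,c_{2n}$ with $c_ic_j+c_jc_i=2\delta_{ij}$, and put
\[
\beta:=(\sqrt{-1})^{n}c_1\cdots c_{2n},\qquad \langle u,v\rangle:=(\beta u,v).
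\]
Then $\beta$ is a Hermitian involution which anticommutes with each $c_i$.

The real span of the $c_i$ and the $c_ic_j$ $(i\ne j)$ is the Lie algebra of $G=\mathrm{Spin}_0(2n,1)\subset GL(S)$. The $c_ic_j$ span that of $K=\mathrm{Spin}(2n)$. We have $G/K=\mathbf H^{2n}$, and the $c_i/2$ form an orthonormal basis at the base point. The group $G$ preserves $\langle\ ,\ \rangle$, and $G/\{\pm1\}$ is the group of orientation preserving isometries. Let $\tilde\Gamma\subset G$ be the inverse image of $\Gamma$.

\begin{definition}
A spinor system on $X$ is a local system $V=S\otimes W$, where $W\neq0$ is a finite dimensional unitary representation of $\tilde\Gamma$ on which $-1$ acts as $-1$. It carries the flat indefinite Hermitian form $\langle\ ,\ \rangle$.
\end{definition}

Such a $W$ always exists, because the finitely generated linear group $\tilde\Gamma$ is residually finite. If $X$ is spin, we may take $\dim W=1$. Spinor systems are preserved by pulling back to finite covers and by tensoring with unitary local systems.

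At the point $gK$, transport $(\ ,\ )$, $\beta$ and the $c_i$ by $g$. This gives $V$ a positive metric, an involution $\beta$, and an action $e\mapsto c(e)$ of tangent vectors. All norms below refer to this metric. Splitting the Maurer--Cartan form of $G$ shows that the flat derivative in the direction $e$ is
\begin{equation}\label{flat}
\nabla_e+\tfrac12c(e),
\end{equation}
where $\nabla$ is a metric connection for which $\beta$ and $c$ are parallel. In particular, flat parallel transport along a path of length $r$ multiplies norms by at most $e^{r/2}$.

\subsection{Some properties and the definiteness of the form}

Take an oriented orthonormal frame $e_1,\dots,e_{2n}$, and write $c_i=c(e_i)$. Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication. On $V$-valued forms define
\[
T:=\sum_i\varepsilon_i\otimes c_i,\qquad T^*=\sum_i\iota_i\otimes c_i .
\]

\begin{lemma}\label{pointwise}
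Let $\alpha$ be a $V$-valued $k$-form.
\begin{enumerate}
\item $|T\alpha|^2-|T^*\alpha|^2=2(n-k)|\alpha|^2$.
\item If $k=n$ and $T\alpha=T^*\alpha=0$, then $\langle\alpha\wedge\alpha\rangle=\zeta|\alpha|^2\vol$. Here $\zeta$ is a fourth root of unity which depends only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne j$ we have
\[
\varepsilon_i\iota_j\otimes c_ic_j-\iota_j\varepsilon_i\otimes c_jc_i
=\varepsilon_i\iota_j\otimes(c_ic_j+c_jc_i)=0 .
\]
Hence $TT^*-T^*T=\sum_i(\varepsilon_i\iota_i-\iota_i\varepsilon_i)=2k-2n$ on $k$-forms, which proves (1).

Put $A_i:=(\varepsilon_i-\iota_i)\otimes c_i$. Then $A_i^2=-1$. For $i\neq j$ both tensor factors anticommute, so $A_i$ and $A_j$ commute. Therefore
\[
A_1\cdots A_{2n}=\prod_i\exp\Bigl(\frac\pi2A_i\Bigr)=\exp\Bigl(\frac\pi2(T-T^*)\Bigr),
\]
and this operator fixes any $\alpha$ as in (2). On $n$-forms, $\prod_i(\varepsilon_i-\iota_i)$ is the Hodge star, up to a sign depending only on $n$. So $\beta\alpha=\pm(\sqrt{-1})^{-n}{*}\alpha$. Since $\langle\alpha\wedge\alpha\rangle=(\beta\alpha\wedge\alpha)$, we obtain (2).
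\end{proof}

Let $d$ be the flat exterior derivative, $d^*$ its formal adjoint, and $\Delta=dd^*+d^*d$.

\begin{lemma}[Matsushima--Murakami \cite{MM}]\label{bochner}
If $\alpha$, $d\alpha$ and $d^*\alpha$ are square integrable, then
\[
\|d\alpha\|^2+\|d^*\alpha\|^2\ge\tfrac14\bigl(\|T\alpha\|^2+\|T^*\alpha\|^2\bigr).
\]
\end{lemma}

\begin{proof}
By (\ref{flat}), $d=D+\frac12T$ and $d^*=D^*+\frac12T^*$, where $D=\sum\varepsilon_i\nabla_i$ and $D^*=-\sum\iota_i\nabla_i$. Since $c$ is parallel,
\[
DT^*+T^*D=\sum_ic_i\nabla_i=-(D^*T+TD^*).
\]
Hence $\Delta=DD^*+D^*D+\frac14(TT^*+T^*T)$. This proves the lemma for compactly supported forms. The general case follows by cutting off, because $X$ is complete.
\end{proof}

\begin{theorem}\label{definite}
Let $V$ be a spinor system on $X$. Then $H^k_c(X;V)=0$ for $k<n$. Every nonzero class $[\alpha]\in H^n_c(X;V)$ satisfies
\[
\zeta^{-1}\int_X\langle\alpha\wedge\alpha\rangle>0 .
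\]
\end{theorem}

\begin{proof}
By completeness, $\Delta$ is essentially self-adjoint. Lemmas \ref{pointwise} and \ref{bochner} give $\Delta\ge\frac12$ in every degree other than $n$. In particular $H^0_c(X;V)=0$.

Let $\alpha$ be a closed compactly supported $k$-form, $1\le k\le n$. Put
\[
\eta:=\Delta^{-1}d^*\alpha,\qquad \omega:=\alpha-d\eta .
\]
The form $\eta$ is smooth, and $\eta$, $d\eta$, $d^*\eta$ are square integrable. The form $d^*\eta$ is harmonic of degree less than $n$, so it vanishes. Hence $d\omega=0$ and $d^*\omega=0$, and Lemma \ref{bochner} gives $T\omega=T^*\omega=0$. If $k<n$, then $\omega=0$ by Lemma \ref{pointwise}(1). If $k=n$, then Stokes' theorem on a complete manifold and Lemma \ref{pointwise}(2) give
\[
\int_X\langle\alpha\wedge\alpha\rangle=\int_X\langle\omega\wedge\omega\rangle=\zeta\|\omega\|^2 .
\]
So in both cases it suffices to prove that $\omega=0$ implies $[\alpha]=0$ in $H^k_c(X;V)$.

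Assume that $\alpha=d\eta$. If $X$ is closed, there is nothing to prove. Otherwise, translate $r$ so that $\alpha$ vanishes on the region (\ref{end}). There $\eta$ is closed. Restrict $\eta$ to $N_r=N\times\{r\}$, and carry it to $N_0$ along the $r$-lines by the flat connection. This gives closed $(k-1)$-forms $\eta_r$ on $N_0$, all in one cohomology class.

We estimate their norms. Pulling back a $(k-1)$-form multiplies its squared norm by $O(e^{2(k-1)r})$. Transporting the coefficients multiplies it by at most $e^r$. The volume form of $N_r$ is comparable to $e^{(2n-1)r}$ times that of $N_0$. Therefore
\[
\|\eta_r\|^2_{L^2(N_0)}\le C'e^{2(k-n)r}\int_{N_r}|\eta|^2\le C'\int_{N_r}|\eta|^2 .
\]
The right side is an integrable function of $r$. So the class of $\eta_0$ has representatives of arbitrarily small norm, and it is zero by Hodge theory on the closed manifold $N_0$.

Thus $\eta=d\theta$ on $N\times[0,\infty)$; for $k=1$ this means that $\eta=0$ there. Let $f$ be a function supported in $N\times(0,\infty)$ and equal to $1$ for large $r$. Then $\eta-d(f\theta)$ has compact support, and its differential is $\alpha$.
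\end{proof}

\begin{corollary}\label{lefschetz}
Let $V$ be a spinor system on $X$.
\begin{enumerate}
\item The restriction $H^k(X;V)\to H^k(N;V)$ to the conformal boundary is an isomorphism for all $k<n$.
\item If $X$ is diffeomorphic to $Y\times\mathbf R$ with $Y$ closed, then $H^*(Y;V)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The image of the connecting map $H^{n-1}(N;V)\to H^n_c(X;V)$ lies in the radical of the intersection form, so it is zero. Now (1) follows from the exact sequence of the pair.

In (2), we have $H^k(Y;V)\cong H^{k+1}_c(X;V)$, and the intersection form of $Y\times\mathbf R$ vanishes identically. So $H^k(Y;V)=0$ for $k\le n-1$. Poincar\'e duality on $Y$ gives the other degrees.
\end{proof}

When $Y$ is totally geodesic, (2) is a classical vanishing theorem \cite{BW}. The corollary extends it to all quasi-Fuchsian deformations.

\section{The Meyer cocycle of a hyperbolic bundle}

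Let $B$ be a compact connected oriented surface with $\chi(B)<0$. Let $E\to B$ be an oriented smooth bundle whose fiber $F$ is closed and connected, with $\dim F=2n-2$ and $\chi(F)\ne0$. We call $E$ a \emph{hyperbolic bundle} if its interior carries a convex cocompact hyperbolic metric. For closed $B$, this says that $E$ is a closed hyperbolic manifold.

Fix a spinor system $V$ on a hyperbolic bundle $E$, and put
\[
\mathcal H:=H^{n-1}(F;V),\qquad p:=\tfrac12\rank V\cdot|\chi(F)| .
\]
The space $\mathcal H$ has the nondegenerate Hermitian form $(\sqrt{-1})^{n-1}\int_F\langle x\wedge y\rangle$. Let $\mu:\pi_1(B)\to U(\mathcal H)$ be the monodromy.

Let $\hat B$ be $B$ itself if $B$ is closed, and the double of $B$ otherwise. Denote its genus by $h$. The group $\pi_1(B)$ is a subgroup of $\pi_1(\hat B)$. Fix a lift $j:\pi_1(\hat B)\to SL(2,\mathbf R)$ of the holonomy of a hyperbolic metric on $\hat B$.

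A flat $U(p,p)$ bundle on $\hat B$ splits, as a vector bundle, into a positive part $H^+$ and a negative part $H^-$. Its holonomy is called \emph{maximal} if $|\deg H^+|=p(h-1)$.

\begin{theorem}\label{main}
Let $E$ be a hyperbolic bundle, and $V$ any spinor system on $E$.
\begin{enumerate}
\item The space $\mathcal H$ has signature $(p,p)$, and $\mu$ extends to a maximal representation $\pi_1(\hat B)\to U(p,p)$. In particular, $\mu$ is maximal if $B$ is closed.
\item There is a sign $\epsilon=\pm1$ such that
\[
\tau(\mu(\varphi),\mu(\psi))=\epsilon\,p\,\tau_1(j(\varphi),j(\psi))
\qquad\text{for all }\varphi,\psi\in\pi_1(B).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $F=\Sigma_g$ and $E$ is spin, we may take $\rank V=4$. Then $p=4g-4$, which is the case stated in Introduction.
\end{remark}

\subsection{Maximal representations}

We recall the known results that we need. Let $H$ be a flat $U(a,b)$ bundle on $\hat B$. The signature formula \cite{Me1,Lu} and the Milnor--Wood inequality of Domic and Toledo \cite{DT} state that
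\begin{equation}\label{MW}
|\Sign(\hat B;H)|=4|\deg H^+|,\qquad |\deg H^+|\le\min(a,b)\,(h-1).
\end{equation}

\begin{theorem}\label{known}
Let $\rho:\pi_1(\hat B)\to U(p,p)$ be maximal.
\begin{enumerate}
\item \textup{(Burger--Iozzi--Wienhard \cite{BIW})} The representation $\rho$ is injective and reductive, and its image is discrete.
\item \textup{(Burger--Iozzi--Labourie--Wienhard \cite{BILW})} There is $\delta>0$ such that, for every $\gamma\neq1$, each eigenvalue $\lambda$ of $\rho(\gamma)$ satisfies
\[
\bigl|\log|\lambda|\bigr|\ge\delta\,\ell(\gamma).
\]
Here $\ell(\gamma)$ is the translation length of $j(\gamma)$.
\item \textup{(Bradlow--Garc\'{\i}a-Prada--Gothen \cite{BGG})} The space of conjugacy classes of reductive maximal representations with a given sign of $\deg H^+$ is connected.
\end{enumerate}
\end{theorem}

Part (2) follows from the Anosov property, which is proved in \cite{BILW} for symplectic groups. It applies through the inclusion $U(p,p)\subset Sp(4p,\mathbf R)$. Indeed, the complex bundle associated with this symplectic representation is $H^+\oplus\overline{H^-}$, and its degree $\pm2p(h-1)$ is extremal.

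\subsection{Proof of Main Theorem}

We first prove two lemmas. They apply to every hyperbolic bundle and every spinor system. So we are free to pass to finite covers of $B$, and to twist by unitary characters of $\pi_1(B)$.

\begin{lemma}\label{base}
We have $H^q(F;V)=0$ for $q\ne n-1$, and $\dim\mathcal H=2p$. The Hermitian form on $H^1(B,\partial B;\mathcal H)$ is definite.
\end{lemma}

\begin{proof}
Consider the Serre spectral sequence
\[
E_2^{s,q}=H^s(B,\partial B;H^q(F;V))\ \Longrightarrow\ H^{s+q}(E,\partial E;V).
\]
Only the columns $s=0,1,2$ occur, so $E_2^{1,q}=E_\infty^{1,q}$. Computing the Euler characteristic of a row gives
\[
\dim E_2^{1,q}\ge|\chi(B)|\dim H^q(F;V).
\]
By Theorem \ref{definite}, $H^{q+1}(E,\partial E;V)=0$ for $q<n-1$. Hence $H^q(F;V)=0$ for these $q$, and also for $q>n-1$ by Poincar\'e duality on $F$. It follows that $\dim\mathcal H=\rank V\cdot|\chi(F)|=2p$.

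The spectral sequence now has a single row, so
\[
H^1(B,\partial B;\mathcal H)\cong H^n(E,\partial E;V).
\]
By multiplicativity of the spectral sequence, the two intersection forms agree up to a constant fourth root of unity. The form on the right is definite by Theorem \ref{definite}.
\end{proof}

\begin{lemma}\label{boundary}
The monodromy of $\mathcal H$ along a component of $\partial B$ has no eigenvalue of modulus one.
\end{lemma}

\begin{proof}
Passing to a finite cover replaces the boundary monodromy by a power. So we may assume that $\partial B$ has at least two components. Then a unitary character of $\pi_1(B)$ can take any value on a given component $C$. After twisting by such characters, it suffices to prove that $H^0(C;\mathcal H)=0$.

Let $v\in H^0(C;\mathcal H)$, and extend it by zero to the rest of $\partial B$. Its image in $H^1(B,\partial B;\mathcal H)$ lies in the radical, so it vanishes by Lemma \ref{base}. Therefore this section over $\partial B$ extends to a flat section over $B$. The extension is zero on another boundary component, and so $v=0$.
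\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We first extend $\mathcal H$ to $\hat B$ when $\partial B\ne\emptyset$. Along a boundary component, Lemma \ref{boundary} gives a flat splitting $\mathcal H=L^+\oplus L^-$. Here $L^+$ and $L^-$ are the sums of the generalized eigenspaces with eigenvalues outside and inside the unit circle. Both are isotropic. So the flat involution $R$, equal to $\pm1$ on $L^\pm$, changes the sign of the Hermitian form.

Write $\hat B=B\cup(-B)$. Put $\mathcal H$ on the first half, put $\mathcal H$ with the opposite form on the second half, and glue by $R$. This gives a Hermitian local system on $\hat B$, which we still denote by $\mathcal H$. Since $H^*(\partial B;\mathcal H)=0$, there is an orthogonal decomposition
\[
H^1(\hat B;\mathcal H)=H^1(B,\partial B;\mathcal H)\oplus H^1(-B,\partial B;\mathcal H).
\]
On the second summand both the orientation and the coefficient form are reversed. So the two summands are definite of the same sign.

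Thus $H^1(\hat B;\mathcal H)$ is definite, whether or not $B$ is closed. Let $(a,b)$ be the signature of $\mathcal H$. By (\ref{MW}),
\[
(a+b)(2h-2)\le\dim H^1(\hat B;\mathcal H)=4|\deg\mathcal H^+|\le4\min(a,b)(h-1).
\]
Since $2\min(a,b)\le a+b$, equality holds throughout. Hence $a=b=p$ and $|\deg\mathcal H^+|=p(h-1)$.

(2) If one of $\varphi$, $\psi$, $\psi\varphi$ is trivial, both sides vanish, because
\[
\tau(1,x)=\tau(x,1)=\tau(x,x^{-1})=0 .
\]
Assume that all three are nontrivial. Let $\rho$ be any maximal representation, and $H_\rho$ the local system on $P$ defined by $\rho(\varphi)$ and $\rho(\psi)$. By Theorem \ref{known}(2), $H^*(\partial P;H_\rho)=0$. So $H^1(P,\partial P;H_\rho)=H^1(P;H_\rho)$ has dimension $2p$, and its form is nondegenerate. Hence $\tau(\rho(\varphi),\rho(\psi))$ is a locally constant function of $\rho$. It is also invariant under conjugation. By Theorem \ref{known}(1) and (3), it depends only on the sign of $\deg H^+$.

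The orthogonal sum of $p$ copies of $j$ is maximal. Multiply its Hermitian form by the sign $\epsilon$ for which its positive part has the same degree as $\mathcal H^+$. Evaluating the function on this representation gives (2).
\end{proof}

\subsection{The mapping tori of a hyperbolic bundle}

For $\gamma\in\pi_1(B)$, let $X^\gamma$ be the mapping torus obtained by pulling $E$ back along $\gamma$.

\begin{proposition}\label{tori}
Let $E$ be a hyperbolic bundle, and $V$ a spinor system on $E$. Then $\mu$ is injective with discrete image. For every $\gamma\neq1$ the following hold.
\begin{enumerate}
\item The eigenvalues $\lambda$ of $\mu(\gamma)$ satisfy $\bigl|\log|\lambda|\bigr|\ge\delta\,\ell(\gamma)$, with $\delta>0$ independent of $\gamma$.
\item Every finite cover $Y$ of $X^\gamma$ satisfies $H^*(Y;V)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything except (2) follows from Theorems \ref{main} and \ref{known}. By (1), $\mu(\gamma)-1$ is invertible. So Lemma \ref{base} and the Wang sequence give (2) for $Y=X^\gamma$.

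Now let $Y$ be any connected finite cover. Choose a characteristic subgroup $\Lambda$ of finite index in $\pi_1(F)$ which is contained in $\pi_1(Y)$. The group $\pi_1(E)/\Lambda$ maps onto $\pi_1(B)$ with finite kernel, so it is virtually a free group or a surface group. By Scott \cite{Sc}, its finitely generated subgroups are separable. Hence there is a subgroup $\Gamma'$ of finite index in $\pi_1(E)$ with
\[
\Gamma'\cap\pi_1(X^\gamma)=\pi_1(Y).
\]
The corresponding cover of $E$ is a hyperbolic bundle over a finite cover of $B$, and $Y$ is its mapping torus over a nontrivial loop. The first case applies to it.
\end{proof}

The subgroup $\pi_1(X^\gamma)$ has infinite index in $\pi_1(E)$ and contains the infinite normal subgroup $\pi_1(F)$. It is therefore not convex cocompact, so Proposition \ref{tori}(2) is not a case of Corollary \ref{lefschetz}.

\begin{remark}
Theorem \ref{main} shows that a closed hyperbolic surface bundle would satisfy $|\Sign(E;V)|=\rank V\cdot\chi(E)$. This equality cannot be excluded for arbitrary flat Hermitian bundles. On a product of two hyperbolic surfaces, the tensor product of the two Fuchsian local systems of rank $2$ attains it, by the K\"unneth formula. A proof of nonexistence along these lines must therefore use further information, such as the structure group $\mathrm{Spin}_0(4,1)$ or the infinite monodromy.
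\end{remark}

\end{document}
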